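# Exact relations between equilibrium heat-current fluctuations and the apparent thermal conductivity of finite systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an exact formula for the apparent thermal conductivity of a crystal of length $L$ in terms of equilibrium correlations sampled without thermostats. It holds in linearized phonon Boltzmann theory for arbitrary dispersion, collision matrix, and length. It uses converged mode-resolved Green-Kubo integrals and comes with a two-sided error bound. We also determine the status of the empirical rule that equates the apparent conductivity with the peak of the running conductivity of an isolated sample of length $2L$. In the relaxation time approximation, the peak exceeds the true value by at most a factor $1.139\ldots$, and this constant is optimal. For general collisions the rule can fail by any factor in either direction, and no stable analysis of the total current can repair it. For independent phonon channels, the area under the running conductivity on a logarithmic time axis gives the exact answer.

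## I. Introduction

The apparent thermal conductivity $\kappa^{\rm NEMD}(L)$ of a finite sample is usually computed by nonequilibrium molecular dynamics (NEMD) between two reservoirs. An exact equilibrium expression for it is known if the reservoirs stay attached [1]. In equilibrium molecular dynamics (EMD) of an isolated sample, however, the Green-Kubo integral rises and then returns to zero [2]. Related anticorrelations occur in nanoporous silicon [3]. From simulations of silicon, graphene, and a carbon nanotube, Dong *et al.* [4] proposed that the peak of the integral obeys

$$\kappa^{\rm EMD}_{\max}(2L)=\kappa^{\rm NEMD}(L),\tag{1}$$

and supported this with a mean-free-path argument. A later study of silicene [5] found agreement within 5% at equal domain lengths, using a periodic NEMD cell. The reservoirs in that cell are half a domain apart, so the relation tested is again Eq. (1). To our knowledge, neither a derivation nor an error bound has been given for this rule.

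In this work we replace Eq. (1) by an identity for the full phonon collision matrix (Theorem 1). We then obtain the optimal upper bound on the peak in the relaxation time approximation (Theorem 2) and prove that the total current is insufficient in general (Theorem 3). Finally, we construct an estimator from the observable of Ref. [4] that is exact for independent channels, and also exact in the ballistic and diffusive limits for coupled channels (Theorem 4). All results are analytical statements within the kinetic model defined next.

## II. Models and Methods

We consider a homogeneous crystal with cross section $A$, periodic transverse boundaries, and mirror symmetry along the transport direction $x$. The modes on a Brillouin-zone grid are grouped into $N$ mirror pairs, called channels, with $N$ finite but arbitrary. Channel $i$ has volumetric heat capacity $c_i>0$, velocities $\pm v_i$ along $x$ with $v_i>0$, and mode temperatures $T+\theta_i^\pm$. Its mean temperature deviation and heat flux are

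$$\psi_i=\tfrac12(\theta_i^++\theta_i^-),\qquad j_i=\tfrac12c_iv_i(\theta_i^+-\theta_i^-).$$

The even and odd parts of the linearized Boltzmann equation read

$$c\,\partial_t\psi+\partial_xj=-W\psi,\qquad m\,\partial_tj+\partial_x\psi=-\rho j,\tag{2}$$

where $c={\rm diag}(c_i)$ and $m={\rm diag}[1/(c_iv_i^2)]$. The matrices $W$ and $\rho$ are the even and odd blocks of the collision matrix in these variables. Detailed balance makes them symmetric and positive semidefinite. Energy conservation gives $W\mathbf 1=0$, where $\mathbf 1=(1,\dots,1)^{\mathsf T}$. We assume that all currents relax, so that $\rho$ is positive definite. Normal, umklapp, and impurity scattering are otherwise unrestricted.

We write $c_{\rm tot}=\sum_ic_i$ and $g={\rm diag}(g_i)$ with $g_i=c_iv_i/2$. The ballistic conductance per unit area is $G_b=\sum_ig_i$, and the bulk conductivity is $\kappa_\infty=\mathbf 1^{\mathsf T}\rho^{-1}\mathbf 1$.

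For NEMD we use absorbing reservoirs that emit thermal phonons, the kinetic counterpart of Langevin thermostats [6]. The conditions $\theta_i^+(0)=-\theta_i^-(L)=\Delta T/2$ become

$$2\psi(0)+g^{-1}j(0)=\Delta T\,\mathbf 1=-2\psi(L)+g^{-1}j(L).\tag{3}$$

The steady state defines the conductance $G(L)=\mathbf 1^{\mathsf T}j/\Delta T$ and, as in Ref. [4], $\kappa^{\rm NEMD}(L)=LG(L)$.

For EMD we use either a periodic cell or an isolated sample of length $D$ with specular ends, where $j=0$. Correlations follow Onsager's regression rule. They evolve by Eq. (2) from the equilibrium values

$$\langle j(x)j(x')^{\mathsf T}\rangle=\frac{k_{\rm B}T^2}{A}m^{-1}\delta(x-x'),\qquad\langle\psi(x)j(x')^{\mathsf T}\rangle=0.$$

The amplitudes of a wave $j\propto\sin kx$, $\psi\propto\cos kx$ satisfy

$$c\dot\psi=-kj-W\psi,\qquad m\dot j=k\psi-\rho j,\tag{4}$$

and therefore

$$\frac{d}{dt}\left(\psi^{\mathsf T}c\psi+j^{\mathsf T}mj\right)=-2\psi^{\mathsf T}W\psi-2j^{\mathsf T}\rho j.\tag{5}$$

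Let $C_k(t)$ be the matrix solution $j(t)$ with $j(0)=m^{-1}$ and $\psi(0)=0$. Its Laplace transform is

$$\hat C_k(s)=\left[\rho+sm+k^2(W+sc)^{-1}\right]^{-1}.\tag{6}$$

The modal heat currents form the vector $J=A\int j\,dx$. Such currents are sampled in Green-Kubo modal analysis [7]. For the isolated sample, with volume $V=AD$, a sine expansion gives

$$\frac{\langle J(t)J(0)^{\mathsf T}\rangle}{k_{\rm B}T^2V}=\sum_{n\ \rm odd}p_nC_{n\pi/D}(t),\qquad p_n=\frac{8}{\pi^2n^2}.\tag{7}$$

Sums over odd $n$ run over positive integers, and $\sum p_n=1$. The running conductivity of the total current is thus

$$\kappa(\tau;D)=\sum_{n\ \rm odd}p_n\kappa_{n\pi/D}(\tau),\qquad\kappa_k(\tau)=\int_0^\tau\mathbf 1^{\mathsf T}C_k(t)\mathbf 1\,dt,\tag{8}$$

and $\kappa^{\rm EMD}_{\max}(D)=\sup_\tau\kappa(\tau;D)$.

We need three converged Green-Kubo matrices. The integral

$$\frac1{k_{\rm B}T^2V}\int_0^\infty\langle J(t)J(0)^{\mathsf T}\rangle\,dt$$

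is denoted by $K$ for a periodic cell and by $K_L$ for an isolated sample of length $L$. The third matrix refers to the flux through one plane of a periodic cell of length $L$:

$$Y=\frac{A}{k_{\rm B}T^2}\int_0^\infty\langle j(0,t)\,j(0,0)^{\mathsf T}\rangle\,dt.$$

The flux through a plane means the limit of its average over a thin layer. Time integrals to infinity carry the usual factor $e^{-st}$ with $s\to0^+$.

## III. Results and discussion

We begin with the exact relation between the two methods.

**Theorem 1.** *For every collision matrix and every $L>0$,*

$$\boxed{\ \kappa^{\rm NEMD}(L)=\mathbf 1^{\mathsf T}\left[K^{-1}(K-K_L)K^{-1}+(Lg)^{-1}\right]^{-1}\mathbf 1\ }\tag{9}$$

*The same quantity follows from a single periodic cell of length $L$:*

$$\kappa^{\rm NEMD}(L)=L\,\mathbf 1^{\mathsf T}\left(Y^{-1}+g^{-1}\right)^{-1}\mathbf 1.\tag{10}$$

*Proof.* Let $M=\rho^{1/2}W\rho^{1/2}$ and $F=f(M)$, where

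$$f(\lambda^2)=\frac{\tanh(\lambda L/2)}{\lambda L/2},\qquad f(0)=1.$$

The eigenvalues of $F$ lie in $(0,1]$.

We first evaluate the equilibrium matrices. Put $\rho_s=\rho+sm$ and $M_s=\rho_s^{1/2}(W+sc)\rho_s^{1/2}$. Equation (6) becomes

$$\hat C_k(s)=\rho_s^{-1/2}M_s(M_s+k^2)^{-1}\rho_s^{-1/2}.$$

The matrix $K$ is the limit of the $k=0$ term, $K_L$ is the limit of the sum in Eq. (7), and $LY$ is the limit of $\sum_{n\in\mathbb Z}\hat C_{2\pi n/L}(s)$. The terms of the last sum are $O(n^{-2})$ uniformly for small $s$, which justifies the thin-layer limit. The partial fraction expansions of $\tanh$ and $\coth$ give, for $\lambda>0$,

$$\sum_{n\ \rm odd}\frac{p_n\lambda^2}{\lambda^2+(n\pi/L)^2}=1-f(\lambda^2),\qquad\sum_{n\in\mathbb Z}\frac{\lambda^2}{\lambda^2+(2\pi n/L)^2}=\frac1{f(\lambda^2)}.$$

Applying these to the eigenvalues of $M_s$ and letting $s\to0^+$, we find

$$K=\rho^{-1},\qquad K_L=\rho^{-1/2}(1-F)\rho^{-1/2},\qquad LY=\rho^{-1/2}F^{-1}\rho^{-1/2}.\tag{11}$$

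Hence the matrix $Z=L\rho^{1/2}F\rho^{1/2}$ satisfies

$$Z=LK^{-1}(K-K_L)K^{-1}=Y^{-1}.\tag{12}$$

We next solve the driven problem. For any vector $j_0$, set

$$j(x)=\rho^{-1/2}\,\frac{\cosh[\sqrt M(x-L/2)]}{\cosh(\sqrt ML/2)}\,\rho^{1/2}j_0,\qquad\psi(x)=-\rho\int_{L/2}^xj\,dx'.$$

Then $\psi'=-\rho j$. Also $j''=W\rho j$ and $j'(L/2)=0$, so $j'=-W\psi$. This is a steady solution of Eq. (2), with

$$j(0)=j(L)=j_0,\qquad\psi(0)=-\psi(L)=\tfrac12Zj_0.$$

Both conditions in Eq. (3) reduce to $(Z+g^{-1})j_0=\Delta T\,\mathbf 1$.

To see that the solution is unique, take the difference of two solutions. It obeys

$$\left[\psi^{\mathsf T}j\right]_0^L=-\int_0^L\left(j^{\mathsf T}\rho j+\psi^{\mathsf T}W\psi\right)dx.$$

The left side is nonnegative by Eq. (3) with $\Delta T=0$. This forces $j=0$, and then $\psi=0$. Therefore $G=\mathbf 1^{\mathsf T}(Z+g^{-1})^{-1}\mathbf 1$, and Eq. (12) gives both formulas. ∎

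Equation (10) is a matrix form, including inelastic scattering, of the Landauer-Imry addition of sample and contact resistances [8]. Fourier and eigenmode solutions with the full collision matrix are known [9,10]. The new step is Eq. (12), which identifies the sample resistance matrix with reservoir-free equilibrium correlations.

Since $M\rho^{-1/2}\mathbf 1=0$, Eq. (11) gives $K_L\mathbf 1=0$. The total Green-Kubo integral of an isolated sample therefore vanishes through cancellation among modal entries, and those entries retain the information needed. Moreover, $f$ is strictly decreasing, so $K$ and $K_L$ at one length determine $M$, and with it the conductivity at every length.

Inverting a large sampled matrix can be avoided. Choose any weights $z_i$ and let $y=Yz$. Obtaining $y$ requires only the correlation of each modal flux with the single weighted flux $z^{\mathsf T}j$.

**Corollary.** *Let $U=z^{\mathsf T}y+\sum_ig_i(1-z_i)^2$. Then*

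$$U-\sum_i\frac{[y_i-g_i(1-z_i)]^2}{g_i}\ \le\ G(L)\ \le\ U.\tag{13}$$

*Both bounds are equalities when $(Y+g)z=g\mathbf 1$.*

*Proof.* Completing squares in Eq. (10) gives

$$G=\min_z\left[z^{\mathsf T}Yz+(\mathbf 1-z)^{\mathsf T}g(\mathbf 1-z)\right]=\max_y\left[2\,\mathbf 1^{\mathsf T}y-y^{\mathsf T}(Y^{-1}+g^{-1})y\right].$$

The first bracket is $U$. At $y=Yz$, the second is the left side of Eq. (13). The gap vanishes when $y=g(\mathbf 1-z)$. ∎

These are complementary bounds of the Prager-Synge type [11]. The minimum principle also shows stability: a relative error $\epsilon$ in the quadratic form $Y$ changes $G$ by a relative amount of at most $\epsilon$.

Two simple consequences will be used below:

$$\mathbf 1^{\mathsf T}\left[\rho+(Lg)^{-1}\right]^{-1}\mathbf 1\ \le\ \kappa^{\rm NEMD}(L)\ \le\ \left(\frac1{\kappa_\infty}+\frac1{LG_b}\right)^{-1}.\tag{14}$$

The first follows from $Z\le L\rho$. The second follows by minimizing over $z\propto\mathbf 1$ and using $\mathbf 1^{\mathsf T}Y\mathbf 1=\kappa_\infty/L$.

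We now examine Eq. (1) through the ratio

$$r=\kappa^{\rm EMD}_{\max}(2L)/\kappa^{\rm NEMD}(L).$$

In the energy-conserving relaxation time approximation (RTA), each $\theta_i^\pm$ relaxes at a rate $\gamma_i>0$ toward $\sum_lc_l\gamma_l\psi_l/\sum_lc_l\gamma_l$. Put $\Lambda_i=v_i/\gamma_i$. Then $\rho^{-1}={\rm diag}(c_iv_i\Lambda_i)$.

**Theorem 2.** *In the RTA, for all dispersions, rates, and lengths,*

$$r\le r_*=\max_{x>0}\frac{(x+2)(x-1+e^{-x})}{x^2}=1.139\ldots\tag{15}$$

*No smaller constant is possible.*

*Proof.* We use a random-flight representation in the manner of Kac [12]. Let the velocity $u_t$ leave the state $\pm v_i$ at rate $\gamma_i$. Its new channel is drawn with probability proportional to $c_l\gamma_l$, and its new sign is drawn uniformly. Each state has stationary probability $c_i/(2c_{\rm tot})$. Let $X_t=\int_0^tu_{t'}dt'$.

Solve Eq. (4) with $j(0)=m^{-1}\mathbf 1$ and $\psi(0)=0$. The amplitudes $\zeta_i^\pm={\rm i}\psi_i\pm j_i/(c_iv_i)$ start at $\pm v_i$. They evolve under the generator of $u_t$ plus multiplication by $\mp{\rm i}kv_i$. The Feynman-Kac formula gives

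$$\mathbf 1^{\mathsf T}C_k(t)\mathbf 1=c_{\rm tot}\,\mathbb E[u_0u_t\cos kX_t].$$

Integration in time gives $\kappa_k(\tau)=c_{\rm tot}\mathbb E[u_0\sin kX_\tau]/k$. Summing Eq. (8), we obtain

$$\kappa(\tau;2L)=\sum_ic_iv_i\,\mathbb E_i[h(X_\tau)].\tag{16}$$

Here $\mathbb E_i$ refers to $u_0=+v_i$, and $h$ is the odd, $4L$-periodic function equal to $x(1-|x|/2L)$ for $|x|\le2L$.

For $a\ge0$ and any $\xi$,

$$\frac{h(a+\xi)+h(a-\xi)}2=\frac12\int_{\xi-a}^{\xi+a}h'(x)\,dx\le h(\min\{a,L\}).\tag{17}$$

For $a\ge L$ this holds because $h(L)$ is the maximum of $h$. For $a<L$ it holds because the triangular wave $h'$ has its largest integral over a window centered on a crest.

Let $t_1$ be the first collision time. Given $t_1$, we have $X_\tau=v_i\min\{t_1,\tau\}+\xi$, where $\xi$ is symmetrically distributed. Since $h$ increases on $[0,L]$, Eq. (17) implies

$$\mathbb E_i[h(X_\tau)]\le\mathbb E_i[h(\min\{v_it_1,L\})]=\int_0^L\left(1-\frac xL\right)e^{-x/\Lambda_i}dx.$$

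With $x_i=L/\Lambda_i$, this and Eq. (14) give

$$\kappa^{\rm EMD}_{\max}(2L)\le\sum_ic_iv_i\Lambda_i\frac{x_i-1+e^{-x_i}}{x_i},\qquad\kappa^{\rm NEMD}(L)\ge\sum_ic_iv_i\Lambda_i\frac{x_i}{x_i+2}.\tag{18}$$

Comparing term by term proves $r\le r_*$. The derivative of the function in Eq. (15) has the sign of

$$(4-x)e^x-x^2-3x-4=\frac{x^3}6-\sum_{n\ge5}\frac{(n-4)x^n}{n!}.$$

This changes sign exactly once, at $x_*\approx2.69$, which gives the stated value.

For optimality, take two channels with $x_1=x_*$ and

$$c_2=c_1/\epsilon^2,\qquad\gamma_2=\epsilon\gamma_1,\qquad v_2=\epsilon^3v_1.$$

Set $\tau=L/v_1$ and let $\epsilon\to0$. With probability tending to one, a walker scattered out of channel 1 enters channel 2 and stays there until time $\tau$. Thus $\xi\to0$ in probability. The channel 2 term of Eq. (16) vanishes because $c_2v_2\to0$. Hence $\kappa(\tau;2L)$ tends to the $i=1$ term of the first sum in Eq. (18). Both bounds in Eq. (14) tend to the $i=1$ term of the second sum. Therefore $r\to r_*$. ∎

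The first sum in Eq. (18) is the expression that Allen [13] derived as a variational upper bound on the steady-state conductivity. The proof shows that it also bounds the equilibrium peak. The ratios implied by the silicene data in Table I of Ref. [5] lie between 1.00 and 1.05, below $r_*$.

Equation (16) also shows where the factor of two comes from. For a single collisionless channel the peak is $cv\,h(L)=cvL/2$, exactly the ballistic NEMD value. Channels with different speeds, however, peak at different times. Collisions can also lock channels into a collective wave. The next theorem shows that either effect can be arbitrarily large.

We call the channels *independent* if $W=0$ and $\rho$ is diagonal. This is the two-flux Landauer model [14], for which Theorem 1 gives

$$\kappa^{\rm NEMD}(L)=\sum_i\left[\rho_{ii}+\frac1{Lg_i}\right]^{-1}.\tag{19}$$

**Theorem 3.** *Fix $L$.*

*(a) The ratio $r$ can be arbitrarily small, even for independent channels.*

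*(b) Fix finitely many sample lengths, a tolerance $\epsilon>0$, and a factor $R$. There are two materials whose running conductivities differ by less than $\epsilon$ at all times, for each of these lengths and for the periodic cell, while their values of $\kappa^{\rm NEMD}(L)$ differ by a factor greater than $R$. The first material can be chosen to depend only on $L$. In particular, $r$ can be arbitrarily large.*

*Proof.* Let material I have one channel with parameters $c_0$, $v_0$, and $\rho_0=2/(c_0v_0L)$. Its NEMD conductivity is $c_0v_0L/4$.

For any material, solve Eq. (4) with $j(0)=m^{-1}\mathbf 1$ and $\psi(0)=0$. Energy conservation and Eq. (5) give

$$\kappa_k(\tau)=-\frac{\mathbf 1^{\mathsf T}c\,\psi(\tau)}k,\qquad|\kappa_k(\tau)|\le\frac1k\Big(c_{\rm tot}\sum_ic_iv_i^2\Big)^{1/2}.\tag{20}$$

For material I, Eq. (4) is a damped oscillator. By Eqs. (8) and (20), $\kappa_{\rm I}(\tau;2L)$ tends to zero as $\tau\to0$ and as $\tau\to\infty$.

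(a) Take $N$ independent channels with $c_i=c_0\beta^{-i}$, $v_i=v_0\beta^i$, and $\rho_{ii}=\rho_0$. The NEMD conductivity is $Nc_0v_0L/4$, and the running conductivity is $\sum_i\kappa_{\rm I}(\beta^i\tau;2L)$. Choose an interval $[\tau_-,\tau_+]$ outside which $|\kappa_{\rm I}|$ is less than $1/N$ of its peak. If $\beta>\tau_+/\tau_-$, at most one argument $\beta^i\tau$ lies in that interval. The total is then at most twice the peak of material I, so $r=O(1/N)$.

(b) For $q>1$, let material II have two channels with

$$c_1=c_0/q^2,\qquad v_1=qv_0,\qquad c_2=c_0-c_1,\qquad v_2=v_0/q,$$

$$\rho=\rho_0\begin{pmatrix}1&0\\0&\Gamma\end{pmatrix},\qquad W=\frac{\Gamma}{\rho_0L^2}\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.$$

By Eq. (14), its NEMD conductivity is below $LG_b<c_0v_0L/q$ for every $\Gamma$. Fix $q>4R$ and let $\Gamma\to\infty$.

Equation (5) shows that $j_2$ and $\psi_1-\psi_2$ are $O(\Gamma^{-1/2})$ in the norm of square-integrable functions of $t\in(0,\infty)$. The mean $\bar\psi=(c_1\psi_1+c_2\psi_2)/c_0$ and the flux $j_1$ satisfy

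$$c_0\dot{\bar\psi}+kj_1=-kj_2,\qquad\frac{\dot j_1}{c_0v_0^2}-k\bar\psi+\rho_0j_1=\frac{kc_2}{c_0}(\psi_1-\psi_2).$$

These are the equations of material I, with the same initial data and a small forcing. For each $k>0$ their propagator decays exponentially. Duhamel's formula and the Cauchy-Schwarz inequality give $\bar\psi-\psi_{\rm I}=O(\Gamma^{-1/2})$ uniformly in time.

By Eq. (20), each $\kappa_k$ converges uniformly in time and has a bound independent of $\Gamma$. The sum in Eq. (8) therefore converges uniformly in time for each $D$. In the periodic cell, where $k=0$, the two running conductivities differ by at most $1/(\Gamma\rho_0)$.

Finally, the peak of material II tends to the fixed positive peak of material I. Hence $r$ is unbounded as $q$ grows. ∎

Material II carries second sound, which the total current cannot distinguish from a single phonon channel. Consequently, no estimator that depends continuously on finitely many total running conductivities, in the uniform norm, is accurate within a fixed factor for all collision matrices. The examples are admissible kinetic models; we do not claim that they describe particular crystals.

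For independent channels, by contrast, the total current does contain the answer. Define the logarithmic area

$$S(D)=\int_0^\infty\kappa(\tau;D)\,\frac{d\tau}\tau,$$

which is insensitive to the times at which the individual channels peak. With $\mu(n)$ the Möbius function, set

$$\kappa^{\log}(L)=\frac\pi8\,L\frac{d}{dL}\sum_{n\ \rm odd}\frac{\mu(n)}{n^2}\int_0^{\pi/2}S\!\left(\frac{\pi L\sin\varphi}{n}\right)d\varphi.\tag{21}$$

Only isolated samples of length up to $\pi L$ enter.

**Theorem 4.** *(a) For independent channels, $\kappa^{\log}(L)=\kappa^{\rm NEMD}(L)$ at every $L$.*

*(b) For any collision matrix, $\kappa^{\log}/\kappa^{\rm NEMD}\to1$ as $L\to0$. The same holds as $L\to\infty$ if energy is the only collision invariant, that is, if $\mathbf 1$ spans the kernel of $W$.*

*Proof.* Put $\sigma(k,s)=\mathbf 1^{\mathsf T}\hat C_k(s)\mathbf 1$ and $w=\hat C_k(s)\mathbf 1$. From Eq. (6) and $W\mathbf 1=0$,

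$$0<\sigma\le\min\left\{\frac{\sum_ic_iv_i^2}{s},\frac{s\,c_{\rm tot}}{k^2}\right\},\qquad0\le-k\partial_k\sigma=2k^2w^{\mathsf T}(W+sc)^{-1}w\le2\sigma.\tag{22}$$

Hence $a(\ell)=\int_0^\infty\sigma(1/\ell,s)\,ds/s$ is continuously differentiable. Both $a(\ell)$ and $b(\ell)=\ell a'(\ell)$ are bounded by a constant times $\ell$.

Writing $1/\tau=\int_0^\infty e^{-s\tau}ds$, and using $\sigma>0$ to exchange sum and integral, we get

$$S(\pi\ell)=\sum_{n\ \rm odd}p_n\,a(\ell/n).$$

Möbius inversion converges absolutely and gives $a(\ell)=(\pi^2/8)\sum_{n\ \rm odd}\mu(n)n^{-2}S(\pi\ell/n)$. Equation (21) becomes

$$\kappa^{\log}(L)=\frac L\pi\frac d{dL}\int_0^L\frac{a(\ell)\,d\ell}{\sqrt{L^2-\ell^2}}=\frac1\pi\int_0^{\pi/2}b(L\sin\varphi)\,d\varphi.\tag{23}$$

(a) In channel $i$, substitute $s=v_ie^\eta/\ell$. Its contribution to $\sigma$ becomes $[\rho_{ii}+\cosh\eta/(\ell g_i)]^{-1}$. This is its term in Eq. (19) at length $\ell/\cosh\eta$. Therefore

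$$a(\ell)=\int_{-\infty}^\infty\kappa^{\rm NEMD}\!\left(\frac\ell{\cosh\eta}\right)d\eta=2\ell\int_0^\ell\frac{G(x)\,dx}{\sqrt{\ell^2-x^2}}.$$

This is an Abel integral equation. Insert it into Eq. (23) and use

$$\int_x^L\frac{2\ell\,d\ell}{\sqrt{(L^2-\ell^2)(\ell^2-x^2)}}=\pi.$$

The result is $\kappa^{\log}(L)=L\frac d{dL}\int_0^LG(x)\,dx=LG(L)$.

(b) For $\ell\to0$, substitute $s=u/\ell$. The collision matrices drop out of $\hat C_{1/\ell}/\ell$, and Eq. (22) provides an integrable bound. Setting $u=v_ie^\eta$ in each limiting term gives

$$\frac{b(\ell)}\ell\to\sum_ig_i\int_{-\infty}^\infty\frac{e^{-\eta}}{\cosh^2\eta}\,d\eta=\pi G_b.$$

For $\ell\to\infty$, substitute $s=k^2u$ with $k=1/\ell$. Then $k^2(W+sc)^{-1}\to\mathbf 1\mathbf 1^{\mathsf T}/(uc_{\rm tot})$. The vector $w$ is bounded because $\hat C_k\le\rho^{-1}$. By Eq. (22), $-k\partial_k\sigma$ is then at most a constant times $u$, and also at most a constant times $1/u$. Dominated convergence gives

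$$b(\ell)\to\int_0^\infty\frac{2\kappa_\infty^2c_{\rm tot}\,du}{(\kappa_\infty+uc_{\rm tot})^2}=2\kappa_\infty.$$

By Eq. (23), $\kappa^{\log}\sim LG_b$ at small $L$ and $\kappa^{\log}\to\kappa_\infty$ at large $L$. Equation (14) shows that $\kappa^{\rm NEMD}$ has the same limits. ∎

The proof also gives $a(\ell)\sim\pi G_b\ell$ at small $\ell$, and hence a sum rule valid for every dispersion:

$$\lim_{D\to0}\frac1D\int_0^\infty\kappa(\tau;D)\,\frac{d\tau}\tau=\frac{7\zeta(3)}{\pi^2}\,G_b,\tag{24}$$

where $\zeta$ is the Riemann zeta function. One isolated sample in the ballistic regime thus gives the Landauer conductance without any modal decomposition.

## IV. Summary and Conclusions

Within linearized phonon Boltzmann theory, the apparent conductivity of a finite crystal is given exactly by thermostat-free Green-Kubo matrices at the same length, through Eq. (9) or Eq. (10). Any trial weighting of the modes brackets it through Eq. (13).

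The peak rule of Refs. [4,5] is exact for a single collisionless channel but is not an identity. Its largest possible overestimate in the RTA is 13.9%, and for general collisions its error is unbounded in both directions. For independent channels, the logarithmic area of the same running conductivity removes the error at every length.

These results assume that the kinetic description and the regression rule apply, and we have not derived them from Hamiltonian dynamics. The results for isolated samples also assume specular ends without mode conversion, whereas Eqs. (10) and (13) involve no end surfaces. We have performed no simulations, and the sampling cost of the estimators remains to be assessed.
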